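\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand\toba{{\mathfrak B}}
\newcommand{\ku}{\mathbb C}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand\id{\operatorname{id}}
\newcommand\an{\mathbb A_n}
\newcommand\at{\mathbb A_3}
\newcommand\ac{\mathbb A_4}
\newcommand\aco{\mathbb A_5}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Pointed Hopf algebras over $\aco$]
{On pointed Hopf algebras associated with $\aco$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Andruskiewitsch and
Fantino that $\ku\aco$ is the only finite-dimensional complex pointed
Hopf algebra with group $\aco$. The Leibniz rule shows that the
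Nichols algebra of any non-zero Yetter-Drinfeld module over $\aco$
has a non-nilpotent element of degree $1$, $2$ or $3$. We also deduce
their theorem on classes of odd order in $\an$ from Radford's formula
for the antipode.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the main result of \cite{AF}: a finite-dimensional
complex pointed Hopf algebra $H$ with $G(H)\simeq\aco$ is a group
algebra. By the Lifting Method \cite{AS}, one has to show that
$\dim\toba(V)=\infty$ for every Yetter-Drinfeld module $V\neq0$ over
$\aco$. The proof in \cite{AF}, in the line of \cite{G,AZ}, finds
braided subspaces of Cartan type in $V$ and applies Heckenberger's
theorem \cite[Th.~4]{H} to them. That theorem carries the weight of
the argument; it rests on Kharchenko's PBW theorem \cite{K} and on the
construction of the Weyl groupoid. The result was extended to all
$\an$, $n\geq5$, in \cite{AFGV}, where the case $n=5$ is taken from
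\cite{AF}. The criteria developed since then for simple groups also
depend on reflection theory or on classification theorems; see
\cite{AC} for a recent account.

We keep the subspaces of \cite{AZ,AF} and replace Heckenberger's
theorem, together with the theory behind it, by one computation. We
write down an element $z\in\toba(V)$ and a linear operator $D$ such
that
\[
D(z^n)=n\,c\,z^{n-1}\quad\text{for all } n\geq1,
\qquad\text{where } c\in\ku^\times .
\]
Thus no power of $z$ vanishes. We need no PBW bases, root systems,
reflections or Cartan matrices.

The ingredients have a history. The operator $D$ is a product of the
skew derivations of Nichols \cite{N}. Iterated braided commutators and
their coproducts or derivatives are standard tools, see \cite{Ro,H}.
Our choice of $z$ is guided by a known principle of the PBW theory
\cite{K}: in characteristic $0$, a root vector with self-braiding $1$
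has infinite height. For the imaginary root $\alpha_1+\alpha_2$ in
type $A_1^{(1)}$ this is pointed out in \cite{AA}, which is the
closest earlier argument that we know; for affine types in general see
\cite{AAH}. What is added here is a direct proof of non-nilpotency,
independent of that theory, which covers all the classes of $\aco$ at
once, including the involutions.

Section \ref{sec:gen} fixes the notation and contains the computation,
Lemma \ref{key}. In Section \ref{sec:an} we apply it to $\ac$ and
$\aco$, and obtain the classification as Theorem \ref{main}. We also
reprove the second result of \cite{AF}, on the classes of odd order in
$\an$; see Theorem \ref{an}. It turns out to hold for every finite
perfect group with trivial center, by Radford's formula \cite{R}. This
is shown in Subsection \ref{perfect}, which is not used for Theorem
\ref{main}.

\section{Generalities}\label{sec:gen}

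We work over $\ku$. Throughout, $G$ is a finite group with unit $e$.
The conjugacy class and the centralizer of $s\in G$ are written
$\Oc_s$ and $G^s$.

\subsection{Preliminaries}
All the material in this subsection is standard, see \cite{AS}. A
Yetter-Drinfeld module over $G$ is a $G$-module
$V=\bigoplus_{g\in G}V_g$ such that $h\cdot V_g=V_{hgh^{-1}}$; ours
are finite-dimensional. The Nichols algebra
$\toba(V)=\ku\oplus V\oplus\toba^2(V)\oplus\cdots$ is a graded Hopf
algebra in the category of Yetter-Drinfeld modules. In particular, $G$
acts on it by algebra automorphisms, the elements of $V$ are
primitive, and $\Delta$ is multiplicative for the product
\[
(a\otimes b)(a'\otimes b')=a\,(g\cdot a')\otimes bb',
\qquad b\in\toba(V)_g .
\]

The link with pointed Hopf algebras is the first step of the Lifting
Method. It is the only result on them that we use for Theorem
\ref{main}.

\begin{prop}[\cite{AS}]\label{lifting}
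Let $H\neq\ku G$ be a finite-dimensional pointed Hopf algebra with
$G(H)=G$. Then there is a Yetter-Drinfeld module $V\neq0$ over $G$
such that $\toba(V)$ embeds in the graded algebra associated with the
coradical filtration of $H$. In particular, $\dim\toba(V)<\infty$.
\qed
\end{prop}

Let $t_1,\dots,t_r$ be distinct elements of $G$ and let
$0\neq x_i\in V_{t_i}$. Choose a linear form $f_i$ on $\toba(V)$ with
$f_i(x_i)=1$ that vanishes on $V_g$ for $g\neq t_i$ and on
$\toba^n(V)$ for $n\neq1$. Put $\partial_i=(\id\otimes f_i)\Delta$.
The multiplicativity of $\Delta$ gives the Leibniz rule
\begin{equation}\label{leibniz}
\partial_i(ab)=a\,\partial_i(b)+\partial_i(a)\,(t_i\cdot b),
\qquad \partial_i(x_j)=\delta_{ij},\qquad \partial_i(1)=0 .
\end{equation}

\subsection{A non-nilpotent braided commutator}

\begin{lema}\label{key}
Let $V$ be a Yetter-Drinfeld module over $G$, let
$t_1,\dots,t_r\in G$ be distinct, $r\geq1$, and let
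$0\neq x_i\in V_{t_i}$ satisfy $t_i\cdot x_j=q_{ij}x_j$, with
$q_{ij}\in\ku^\times$, for all $i,j$. Assume that
\begin{itemize}
\item[(a)] $\prod_{1\leq i,j\leq r}q_{ij}=1$;
\item[(b)] $q_{1k}q_{k1}\neq1$ for $2\leq k\leq r$.
\end{itemize}
Define $z_1=x_1$ and $z_k=x_kz_{k-1}-(t_k\cdot z_{k-1})\,x_k$ for
$2\leq k\leq r$. Then $z=z_r$ is not nilpotent in $\toba(V)$, and
$\dim\toba(V)=\infty$.
\end{lema}

\begin{proof}
Let $2\leq k\leq r$ and let $a$ be a polynomial in
$x_1,\dots,x_{k-1}$; thus $\partial_k(a)=\partial_k(t_k\cdot a)=0$.
The element $t_k$ rescales each letter $x_i$ of a monomial by
$q_{ki}$, and $\partial_i$ deletes one letter $x_i$, so
$\partial_i(t_k\cdot a)=q_{ki}\,t_k\cdot\partial_i(a)$. Hence
\eqref{leibniz} gives
\begin{align}
\partial_i\bigl(x_ka-(t_k\cdot a)x_k\bigr)
&=x_k\,\partial_i(a)-q_{ik}q_{ki}\,\bigl(t_k\cdot\partial_i(a)\bigr)x_k,
&& i\neq k,\label{di}\\
\partial_k\bigl(x_ka-\lambda(t_k\cdot a)x_k\bigr)
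&=(1-\lambda)\,t_k\cdot a, && \lambda\in\ku.\label{dk}
\end{align}
By induction on $k$, using \eqref{di} for $i\neq k$ and \eqref{dk}
with $\lambda=1$ for $i=k$, we get $\partial_i(z_k)=0$ for all
$i\geq2$. In particular,
\begin{equation}\label{kernel}
\partial_2(z)=\dots=\partial_r(z)=0 .
\end{equation}
Next apply \eqref{di} with $i=1$ and $a=z_{k-1}$, and then \eqref{dk}
with $a=\partial_1(z_{k-1})$:
\[
\partial_k\partial_1(z_k)=(1-q_{1k}q_{k1})\;t_k\cdot\partial_1(z_{k-1}).
\]
Here $t_k$ acts on $\partial_1(z_{k-1})$ by the scalar
$\prod_{1<j<k}q_{kj}$. So, by (b), the right-hand side is
$\partial_1(z_{k-1})$ times a non-zero scalar. As $\partial_1(z_1)=1$,
the operator $D=(\partial_2\partial_3\cdots\partial_r)\,\partial_1$
sends $z$ to a scalar $c\neq0$.

We now differentiate the powers of $z$. For $n\geq1$,
\[
\partial_1(z^n)=z\,\partial_1(z^{n-1})+\partial_1(z)\,(t_1\cdot z^{n-1}).
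\]
Each $t_i$ acts on $z$ by the scalar $\prod_jq_{ij}$, so it preserves
$\ku[z]$. If $i\geq2$, then \eqref{leibniz} and \eqref{kernel} give
$\partial_i(za)=z\,\partial_i(a)$ and
$\partial_i(ab)=\partial_i(a)(t_i\cdot b)$ for all $a\in\toba(V)$ and
$b\in\ku[z]$. Applying $\partial_2\cdots\partial_r$ to the last
display, we therefore obtain
\[
D(z^n)=z\,D(z^{n-1})+c\,(t_2\cdots t_r\,t_1)\cdot z^{n-1}
      =z\,D(z^{n-1})+c\,z^{n-1},
\]
the second equality by (a). Thus $D(z^n)=n\,c\,z^{n-1}$, and
$z^n\neq0$ for all $n$, by induction. Since $z^n$ has degree $rn$, we
conclude that $\dim\toba(V)=\infty$.
\end{proof}

\begin{obs}\label{one}
Only $r\leq3$ is needed below. For $r=1$ the Lemma is the familiar
fact that $\dim\toba(V)=\infty$ whenever some $s\in G$ fixes a
non-zero vector of $V_s$.
\end{obs}

\subsection{Perfect groups with trivial center}\label{perfect}
Let $s\in G$ and let $\rho$ be an irreducible representation of $G^s$.
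We write $\toba(\Oc_s,\rho)$ for the Nichols algebra of the
irreducible Yetter-Drinfeld module $V$ whose component $V_s$ affords
$\rho$, and $q_{ss}$ for the scalar by which $s$ acts on $V_s$. We
recall Radford's formula.

\begin{theorem}[\cite{R}]\label{radford}
Let $A$ be a finite-dimensional Hopf algebra with antipode $\Ss$.
There are a group-like $g\in A$ and an algebra map $\alpha:A\to\ku$
such that
\[
\Ss^4(h)=\alpha(\Ss h_{(1)})\;g\,h_{(2)}\,g^{-1}\;\alpha(h_{(3)})
\]
for all $h\in A$. \qed
\end{theorem}

\begin{prop}\label{minusone}
Assume that $G=[G,G]$ and $Z(G)=\{e\}$. If
$\dim\toba(\Oc_s,\rho)<\infty$, then $q_{ss}=-1$.
\end{prop}

\begin{proof}
Apply Theorem \ref{radford} to the bosonization
$A=\toba(\Oc_s,\rho)\#\ku G$, whose group of group-likes is $G$. The
map $\alpha$ kills the homogeneous elements of positive degree, which
are nilpotent, and it is trivial on $G=[G,G]$. So $\alpha$ is the
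counit and $\Ss^4$ is the conjugation by $g$. Since $\Ss^4$ fixes $G$
pointwise, $g\in Z(G)$; hence $\Ss^4=\id$.

For $0\neq x\in V_s$ we have $\Delta(x)=x\otimes1+s\otimes x$ in $A$.
Then $\Ss(x)=-s^{-1}x$ and $\Ss^2(x)=s^{-1}xs=q_{ss}^{-1}x$. Therefore
$q_{ss}^2=1$, and Remark \ref{one} rules out $q_{ss}=1$.
\end{proof}

\section{On Nichols algebras over alternating groups}\label{sec:an}

We begin with the statement for general $n$, which is
\cite[Th.~2.3]{AF}.

\begin{theorem}\label{an}
Let $\pi\in\an$ and let $\rho$ be an irreducible representation of its
centralizer. When $n\leq4$, suppose that $\pi$ is not a $3$-cycle. If
$\toba(\Oc_\pi,\rho)$ is finite-dimensional, then $q_{\pi\pi}=-1$; in
particular, the order of $\pi$ is even.
\end{theorem}

\begin{proof}
For $n\geq5$ the group $\an$ is simple and non-abelian, so Proposition
\ref{minusone} applies. For $n\leq4$ we have $\pi^2=e$, so
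$q_{\pi\pi}=\pm1$, and Remark \ref{one} excludes the value $1$.
\end{proof}

The $3$-cycles of $\ac$ are also excluded in \cite{AF}. Those of
$\at$, a group considered separately there, must be left out because
they afford the Nichols algebra $\ku[x]/(x^3)$.

The rest of the section depends only on Proposition \ref{lifting} and
Lemma \ref{key}.

\subsection{Case $\ac$}
We state the result on involutions for any group containing $\ac$;
compare with \cite[Prop.~2.4]{AF}.

\begin{prop}\label{a4}
Assume that $\ac$ is a subgroup of $G$ and let $s\in\ac$ be an
involution. If $V$ is a Yetter-Drinfeld module over $G$ with
$V_s\neq0$, then $\dim\toba(V)=\infty$.
\end{prop}

\begin{proof}
Let $\sigma=(1\,2\,3)$ and $t_j=\sigma^{j-1}s\,\sigma^{1-j}$, with
indices modulo $3$. Then $K=\{e,t_1,t_2,t_3\}$ is the Klein group and
$t_1t_2t_3=e$. As $K$ is abelian and preserves $V_s$, it acts on some
$0\neq x\in V_s$ by a character $\chi$. By Remark \ref{one} we may
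assume that $\chi(s)=-1$. Put $x_j=\sigma^{j-1}\cdot x\in V_{t_j}$.
Then $t_i\cdot x_j=q_{ij}x_j$ with $q_{ij}=\chi(t_{i-j+1})$, and
\[
\prod_{i,j}q_{ij}=\chi(t_1t_2t_3)^3=1,\qquad
q_{12}q_{21}=q_{13}q_{31}=\chi(t_2t_3)=\chi(s)=-1 .
\]
So Lemma \ref{key} applies with $r=3$.
\end{proof}

\subsection{Case $\aco$}

\begin{lema}\label{a5}
If $V\neq0$ is a Yetter-Drinfeld module over $\aco$, then
$\dim\toba(V)=\infty$.
\end{lema}

\begin{proof}
Choose $s$ with $V_s\neq0$ and an eigenvector $x_1\in V_s$ of $s$, say
$s\cdot x_1=qx_1$. By Remark \ref{one} we may assume that $q\neq1$, so
$s\neq e$. An involution of $\aco$ fixes a point, so it lies in a copy
of $\ac$ and is covered by Proposition \ref{a4}.

Otherwise $s$ has order $3$ or $5$, hence $q^2\neq1$. There is an
involution $\sigma\in\aco$ with $\sigma s\sigma=s^{-1}$: after
renumbering the points, take $\sigma=(1\,2)(4\,5)$ for $s=(1\,2\,3)$,
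and $\sigma=(2\,5)(3\,4)$ for $s=(1\,2\,3\,4\,5)$. Put $t_1=s$,
$t_2=s^{-1}$ and $x_2=\sigma\cdot x_1\in V_{t_2}$. Then
$s\cdot x_2=\sigma s^{-1}\cdot x_1=q^{-1}x_2$, so that
\[
(q_{ij})=\begin{pmatrix} q & q^{-1}\\ q^{-1} & q\end{pmatrix}.
\]
The product of the entries is $1$ and $q_{12}q_{21}=q^{-2}\neq1$. So
Lemma \ref{key} applies with $r=2$.
\end{proof}

We arrive at the classification, \cite[Th.~2.6]{AF}.

\begin{theorem}\label{main}
Let $H$ be a finite-dimensional complex pointed Hopf algebra such that
$G(H)\simeq\aco$. Then $H\simeq\ku\aco$.
\end{theorem}

\begin{proof}
If $H\neq\ku G(H)$, then Proposition \ref{lifting} provides a
Yetter-Drinfeld module $V\neq0$ over $\aco$ with
$\dim\toba(V)<\infty$. This contradicts Lemma \ref{a5}.
\end{proof}

\end{document}
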